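\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pii}{\boldsymbol{\pi}}

\title{On meteors, random walks and mixing times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The meteor process of any irreducible finite Markov chain reaches equilibrium within a universal constant multiple of the mixing time of the chain. This proves a conjecture of Billey, Burdzy, Pal and Sagan. For reversible chains with diverging mixing times, and so for large graphs on which the walk does not mix in bounded time, the constant is asymptotically one: the two processes have the same limit profile on the scale of the mixing time, and one has cutoff exactly when the other does. Examples show that our bound on the lag between them has the right order and that this sharper comparison needs reversibility.
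\end{abstract}

\section{Introduction}

In the meteor process, a unit of mass is spread over the vertices of a finite graph. Each vertex is hit by meteors at the times of its own Poisson process of rate one, and a hit divides the mass at that vertex equally among its neighbors. More generally, the mass may be divided according to a stochastic matrix $P$. The expected mass is the law of the continuous time random walk with jump matrix $P$. The mass itself keeps fluctuating, and its law converges to a stationary distribution which is rarely explicit.

How long does this convergence take? Can it be much slower than that of the walk? Does it inherit cutoff from the walk? Let $\beta(t)$ be the worst-case total variation distance of the walk from equilibrium, and let $\cT$ be its mixing time. Let $W(t)$ be the worst-case Wasserstein distance of the meteor process from equilibrium, with total variation as the cost. We will prove that, for every irreducible $P$,
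\begin{equation}\label{intro1}
\beta(t)\le W(t)\le 2^{-\lfloor t/(800\cT)\rfloor}.
\end{equation}
If $P$ is reversible with spectral gap $\gamma$, we will prove in addition that
\begin{equation}\label{intro2}
W(t+s)\le\beta(t)+\min\Bigl\{4\Bigl(\frac{1+\sqrt t}{s}\Bigr)^{1/3},\ 7e^{-\gamma s/5}\Bigr\}.
\end{equation}
Thus the meteor process lags behind the walk by a time of order at most $\min(1+\sqrt t,1/\gamma)$. Neither estimate involves the number of vertices, their degrees or the stationary probabilities.

Three lines of earlier work are relevant.
\begin{enumerate}
\item[(i)] Billey, Burdzy, Pal and Sagan \cite{BBPS} bounded the convergence time by the meeting time of two independent walks (their Theorem 3.4). On the torus $C_n^d$ with $d$ fixed they obtained the correct order $n^2$ (their Theorem 3.6). In Remark 3.7 they conjectured that the mixing time gives the optimal bound for every $P$, and they noted that the second moment estimate behind their torus theorem fails on general graphs. Inequality \eqref{intro1} is their conjecture. For tori, \eqref{intro2} gives the limit of $W$ in fixed dimension and cutoff in growing dimension.

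\item[(ii)] The model is also known as the potlatch process \cite{HL,LS}. Its dual is the smoothing process, or asynchronous DeGroot dynamics. Banerjee and Burdzy \cite{BB} addressed the conjecture for reversible aperiodic chains. They proved exponential convergence at a rate given by the spectral gap of $P^2$, with a prefactor that grows with the number $k$ of vertices. For reversible chains, Elboim, Peres and Peretz \cite{EPP} bounded the expected time for the dual to reach $\eps$-consensus by $\gamma^{-1}\log(2e/(\gamma\pi_{\min}\eps^2))$, where $\pi_{\min}$ is the smallest stationary probability. Such spectral bounds can exceed $\cT$ by an unbounded factor. On the $d$-dimensional hypercube, for instance, the last one has order $d^2$, while $\cT$ has order $d\log d$. A logarithmic gap is still present in the recent work of Gan \cite{Gan}. We close it by showing that the consensus time has order $\cT+\log k$.

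\item[(iii)] In the repeated averaging process, the clocks are on the edges and a ring equalizes two masses. The expected mass is again the law of a random walk, but the analogues of our results are false. The order of the convergence time differs from that of the walk on the complete graph \cite{CDSZ}, and the cutoff time differs on random regular graphs \cite{YZ}.
\end{enumerate}

As in \cite{BBPS}, we represent the mass by particles which jump when their vertex is hit. The route of such a particle can be drawn in advance. The meteors decide only how far along the route it has moved, and at time $t$ this number is $t+O(\sqrt t)$. Bristiel \cite{Bri} used this concentration to study the dual process started from a superharmonic function. To prove \eqref{intro1}, we couple two routes up to a shift, in the sense of Aldous and Thorisson \cite{AT}, and let the meteors remove the shift, much as in Ornstein's coupling of random walks. To prove \eqref{intro2}, we observe that, given the meteors, the number of steps is a stopping time for the route. We bound the energy which any stopping time can create, and then use the dissipation of energy found in \cite{EPP}.

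Section \ref{prelim} sets up the notation and the particles. The conjecture is proved in Section \ref{general}, and \eqref{intro2} is proved in Section \ref{reversible}. Section \ref{simult} treats all initial conditions simultaneously and gives the consensus time. Section \ref{examples} contains the results on tori and the examples which limit further improvement.

\section{Preliminaries}\label{prelim}

Let $V$ be a set with $k\ge2$ elements and let $P$ be an irreducible stochastic matrix on $V$, with stationary distribution $\pi$. Periodicity and nonzero diagonal entries are allowed. Put $L=P-I$ and $P_t=e^{tL}$. Measures are row vectors, functions are column vectors, and $\sigma(f)=\sum_x\sigma(x)f(x)$. We write $\|\sigma\|=\frac12\sum_x|\sigma(x)|$. Stochastic matrices do not increase this norm.

Let $N^v$, $v\in V$, be independent Poisson processes of rate one on $\mathbb R$, and let $\cN$ be the $\sigma$-field they generate. Let $B_v$ be the identity matrix with row $v$ replaced by row $v$ of $P$. If the vertices hit during $(s,t]$ are $v_1,\dots,v_j$, in this order, set
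\[
K_{s,t}=B_{v_1}\cdots B_{v_j},\qquad K_t=K_{0,t}.
\]
The meteor process started from a probability vector $\mu$ is $\mu K_t$. Since $\sum_v(B_v-I)=L$, we have $\E K_{s,t}=P_{t-s}$. It follows that $\pi K_{-r,t}$ is a bounded martingale in $r$, so
\[
M^*_t=\lim_{r\to\infty}\pi K_{-r,t}
\]
exists a.s. This is a stationary meteor process. We have $\E M^*_t=\pi$ and $M^*_t=M^*_sK_{s,t}$, where the two factors are independent. Denote the law of $M^*_t$ by $Q$. Theorem \ref{main} below implies that there is no other stationary law.

\begin{definition}
For a probability vector $\mu$, let
\[
\beta_\mu(t)=\|\mu P_t-\pi\|,\qquad
W_\mu(t)=\inf\E\|M-M'\|,\qquad
D_\mu(t)=\E\|\mu K_t-M^*_t\|.
\]
The infimum is over all couplings in which $M$ has the law of $\mu K_t$ and $M'$ has law $Q$. Omitting the subscript means taking the supremum over $\mu$. Put
\[
\cT(\eps)=\inf\{t\ge0:\beta(t)\le\eps\},\qquad
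\cT^*(\eps)=\inf\{t\ge0:W(t)\le\eps\},\qquad \cT=\cT(1/4).
\]
\end{definition}

All three distances are nonincreasing in $t$. By Jensen's inequality and the definition of $W_\mu$,
\begin{equation}\label{jensen}
\beta_\mu(t)\le W_\mu(t)\le D_\mu(t)\le1.
\end{equation}
We will also use the standard consequence of submultiplicativity (\cite{LPW}, Chapter 4)
\begin{equation}\label{standard}
\beta(t)\le\sup_{\mu,\nu}\|\mu P_t-\nu P_t\|\le2^{-\lfloor t/\cT\rfloor}.
\end{equation}

\begin{definition}
A \emph{route} is a sequence $y=(y_0,y_1,\dots)$ in $V$. Its \emph{counter} $J_t=J_t(y)$ starts from $J_0=0$ and increases by one at time $t>0$ exactly when the vertex $y_{J_{t-}}$ is hit at time $t$.
\end{definition}

Particles which follow independent random routes are the WIMPs of \cite{BBPS}. We will need dependent routes as well.

\begin{proposition}\label{counter}
\textup{(i)} For every fixed route, the counter is a Poisson process of rate one. Hence the same is true conditionally on any collection of random variables which determines the route and is independent of $\cN$.

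\textup{(ii)} Let $Y$ be a discrete time Markov chain with matrix $P$ and initial law $\mu$, independent of $\cN$. Given $\cN$, the variable $J_t(Y)$ is a bounded stopping time for $Y$, and
\begin{equation}\label{quenched}
\Pp(Y_{J_t}=x\mid\cN)=\mu K_t(x).
\end{equation}
\end{proposition}

\begin{proof}
(i) By the strong Markov property of the Poisson processes, the wait for the next step is exponential with mean one and independent of the past, wherever the particle is.

(ii) Fix the meteors. The counter is at most the number of hits in $(0,t]$, and the time of step $j+1$ is a function of $Y_0,\dots,Y_j$. So $J_t$ is a bounded stopping time. By the strong Markov property of $Y$, a hit at $v$ multiplies the law of the position by $B_v$. Induction on the hits gives \eqref{quenched}.
\end{proof}

\section{Rate of convergence for arbitrary chains}\label{general}

\begin{theorem}\label{main}
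For every irreducible $P$, all probability vectors $\mu,\nu$ and all $s,t>0$,
\begin{align}
\E\|\mu K_t-\nu K_t\|&\le\|\mu P_s-\nu P_s\|+5\sqrt{s/t},\label{main1}\\
\E\|\mu K_t-\nu K_t\|&\le2^{-\lfloor t/(800\cT)\rfloor}\|\mu-\nu\|.\label{main2}
\end{align}
In particular, \eqref{intro1} holds and $\cT\le\cT^*(1/4)\le1600\,\cT$.
\end{theorem}

\begin{proof}
\emph{Step} 1. We first couple two routes. Let $Y$ be a chain with initial law $\mu$ and let $A$ be an independent Poisson variable with mean $s$, so that $Y_A$ has law $\mu P_s$. Let $(A',Y')$ be the corresponding pair for $\nu$. Sample $Y_A$ and $Y'_{A'}$ from a maximal coupling. Then the event $F=\{Y_A=Y'_{A'}\}$ satisfies
\[
\Pp(F^c)=\|\mu P_s-\nu P_s\|.
\]
Next sample $(A,Y_0,\dots,Y_A)$ from its conditional law given $Y_A$, and do the same for the primed variables. Continue both routes according to $P$, with identical steps on $F$ and independent steps on $F^c$. Each of the pairs $(A,Y)$ and $(A',Y')$ has the required law, and
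\begin{equation}\label{shift}
Y_{A+j}=Y'_{A'+j}\quad\text{for all }j\ge0,\text{ on }F.
\end{equation}
All of this is done independently of $\cN$.

Let $J,J'$ be the two counters and let $Z_u=Y_{J_u}$, $Z'_u=Y'_{J'_u}$. Define
\[
\Gamma_u=(J_u-A)-(J'_u-A'),\qquad\Theta_u=\int_0^u\one_{\{Z_r\ne Z'_r\}}\,dr.
\]
Let $\cF_u$ be generated by $A,A'$, the two entire routes and the hits in $(0,u]$. While the particles are at different vertices, $\Gamma$ jumps by $+1$ and by $-1$, each at rate one. While they are at the same vertex, the counters jump together and $\Gamma$ does not move. Hence $\Gamma_u$ and $\Gamma_u^2-2\Theta_u$ are $(\cF_u)$-martingales.

\emph{Step} 2. Let $\kappa$ be the first time $u$ at which $J_u\ge A$ and $J'_u\ge A'$. By Proposition \ref{counter}(i), $\E\kappa\le\E A+\E A'=2s$. Since $A$ and $A'$ both have mean and variance $s$, we have $\E\Gamma_0^2\le4s$. Optional stopping and Fatou's lemma give
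\begin{equation}\label{gap}
\E\Gamma_\kappa^2\le\E\Gamma_0^2+2\E\kappa\le8s.
\end{equation}

\emph{Step} 3. We now bound the time which the particles spend apart on $F$. If $F$ holds, $u\ge\kappa$ and $\Gamma_u=0$, then $Z_u=Z'_u$ by \eqref{shift}. So on $F$, after time $\kappa$, the process $\Gamma$ is absorbed at zero, and $|\Gamma|$ is a martingale.

Put $b=\lceil\sqrt{2t}\,\rceil$ and $\zeta=\inf\{u\ge\kappa:|\Gamma_u|\ge b\}$. We claim that, on $F$,
\begin{equation}\label{ruin}
\Pp(\zeta<\infty\mid\cF_\kappa)\le\frac{|\Gamma_\kappa|}{b},\qquad
\E(\Theta_\zeta-\Theta_\kappa\mid\cF_\kappa)\le\frac{(b-1)|\Gamma_\kappa|}{2}.
\end{equation}
The first bound is the maximal inequality. The second is trivial if $|\Gamma_\kappa|\ge b$. Otherwise, the process
\[
|\Gamma_u|(b-|\Gamma_u|)+2(\Theta_u-\Theta_\kappa),\qquad u\ge\kappa,
\]
stopped at $\zeta$, is a martingale whose first term is nonnegative. Its initial value is at most $(b-1)|\Gamma_\kappa|$, because $\Gamma_\kappa$ is an integer. Monotone convergence proves the claim.

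We have $\Theta_t\le\kappa+(\Theta_\zeta-\Theta_\kappa)+t\one_{\{\zeta<\infty\}}$. By \eqref{gap} and \eqref{ruin},
\begin{equation}\label{apart}
\frac1t\E(\Theta_t;F)\le\frac{2s}t+\sqrt{8s}\Bigl(\frac{b-1}{2t}+\frac1b\Bigr)\le\frac{2s}t+4\sqrt{s/t}.
\end{equation}

\emph{Step} 4. Given $\cN$, the pair $(Z_u,Z'_u)$ is a coupling of $\mu K_u$ and $\nu K_u$, by \eqref{quenched}. The distance between these measures is nonincreasing in $u$. Therefore,
\[
\E\|\mu K_t-\nu K_t\|\le\frac1t\int_0^t\Pp(Z_u\ne Z'_u)\,du\le\Pp(F^c)+\frac1t\E(\Theta_t;F).
\]
Together with \eqref{apart}, this gives \eqref{main1} when $s\le t/4$. For $s>t/4$, \eqref{main1} is trivial.

Take $s=2\cT$ and $t=800\cT$. By \eqref{standard}, the right-hand side of \eqref{main1} is at most $1/2$. Every signed measure $\sigma$ of total mass zero is $\|\sigma\|$ times a difference of probability vectors, so $\E\|\sigma K_{800\cT}\|\le\|\sigma\|/2$. Iterating over disjoint time intervals proves \eqref{main2}. The last assertions follow from \eqref{jensen} and from \eqref{main2}, applied conditionally with $\nu=M^*_0$.
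\end{proof}

\begin{remark}
In \cite{BBPS} the total mass is $|V|$. With that normalization, two meteor processes driven by the same meteors satisfy
\[
\E\sum_{x\in V}|M^x_t-\widetilde M^x_t|\le2|V|\,2^{-\lfloor t/(800\cT)\rfloor}
\]
for all initial masses independent of the meteors. For $t<\cT$, Jensen's inequality shows that there are initial masses for which the left-hand side exceeds $|V|/2$ under every coupling. So $\cT$ is the optimal time scale for each $P$, as conjectured.
\end{remark}

\section{Reversible chains}\label{reversible}

In this section and the next, $P$ is reversible. This includes the meteor process on any connected graph. Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ refer to $L^2(\pi)$. Let $\cE(f)=\langle f,-Lf\rangle$, and let $\gamma\in(0,2]$ be the smallest nonzero eigenvalue of $-L$.

If $\sigma$ is a signed measure of total mass zero, its \emph{potential} is the function $h$ with $-Lh=\sigma/\pi$ and $\pi(h)=0$. Its \emph{energy} is $\cI(\sigma)=\cE(h)$. The Cauchy--Schwarz inequality and the spectral theorem give
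\begin{equation}\label{norms}
2\|\sigma\|\le\|\sigma/\pi\|_2,\qquad
\gamma\,\cI(\sigma)\le\|\sigma/\pi\|_2^2,\qquad
\sigma(f)^2\le\cI(\sigma)\,\cE(f).
\end{equation}

We begin with two estimates involving the energy. The dissipation inequality behind part (i) of the first one appears, for the dual process, in Section 2 of \cite{EPP}. It is also familiar from randomized coordinate descent \cite{LL}.

\begin{proposition}\label{energy}
\textup{(i)} If $\sigma$ has total mass zero and is independent of $K_s$, then
\[
\E\|\sigma K_s\|\le\frac12\Bigl(\frac{e^{-\gamma(s-r)}}{r}\,\E\,\cI(\sigma)\Bigr)^{1/2},\qquad0<r\le s.
\]
\textup{(ii)} For every $t$, $\E\,\cI(M^*_t-\pi)\le1$.
\end{proposition}

\begin{proof}
Let $m$ be a signed measure of total mass $c$. Put $f=m/\pi$ and let $h$ be the potential of $m-c\pi$. By reversibility, a hit at $v$ adds $f(v)L\one_v$ to $f$. It therefore replaces $h$ by $h_v=h-f(v)(\one_v-\pi(v))$. Expanding the squares, we obtain
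\begin{align}
\sum_v\bigl(\cE(h_v)-\cE(h)\bigr)
&=\sum_v\pi(v)\bigl[-2f(v)(f(v)-c)+f(v)^2(1-P(v,v))\bigr]\notag\\
&\le2c^2-\|f\|_2^2,\label{drift1}\\
\sum_v\bigl(\|h_v\|_2^2-\|h\|_2^2\bigr)
&=\sum_v\pi(v)\bigl[-2f(v)h(v)+f(v)^2(1-\pi(v))\bigr]\notag\\
&\le\|f\|_2^2-2\cE(h).\label{drift2}
\end{align}

(i) By Jensen's inequality we may assume that $\sigma$ is deterministic. Let $H(u)=\E\,\cI(\sigma K_u)$. By \eqref{drift1} with $c=0$, we have $-H'(u)\ge\E\|\sigma K_u/\pi\|_2^2$. By \eqref{norms}, this is at least $\gamma H(u)$ and also at least $4\E\|\sigma K_u\|^2$. Since $\|\sigma K_u\|$ is nonincreasing,
\[
4r\,\E\|\sigma K_s\|^2\le-\int_{s-r}^sH'(u)\,du\le H(s-r)\le e^{-\gamma(s-r)}\cI(\sigma).
\]

(ii) Take $m=M^*_t$. By stationarity, the left-hand sides of \eqref{drift1} and \eqref{drift2} have mean zero. Hence $2\E\,\cE(h)\le\E\|f\|_2^2\le2$.
\end{proof}

The second estimate rests on the occupation measure identity of Pitman \cite{Pit}; see also \cite{LW}.

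\begin{proposition}\label{stopping}
Let $Y$ be a Markov chain with matrix $P$ relative to some filtration. Let $A\le S$ be integrable stopping times and let $F$ be an event determined at time $A$. Put $\rho(x)=\Pp(Y_A=x,F)$ and $m(x)=\Pp(Y_S=x,F)$. If $\rho\le\pi$, then
\[
\cI(m-\rho)\le\E(S-A).
\]
\end{proposition}

\begin{proof}
Let $\eta(x)=\sum_{j\ge0}\Pp(Y_j=x,\,A\le j<S,\,F)$. The event $F\cap\{A\le j<S\}$ is determined at time $j$, so
\[
\eta P(x)=\sum_{j\ge0}\Pp(Y_{j+1}=x,\,A\le j<S,\,F).
\]
Subtracting, we get $\eta L=m-\rho$. By reversibility, the nonnegative function $g=\eta/\pi$ satisfies $Lg=(m-\rho)/\pi$. Consequently,
\[
\cI(m-\rho)=\cE(g)=\rho(g)-m(g)\le\pi(g)=\E(S-A;F).\qedhere
\]
\end{proof}

\begin{theorem}\label{sharp}
If $P$ is reversible, then for every probability vector $\mu$, all $t\ge0$ and all $a>0$,
\begin{align}
D_\mu\bigl(t+a(1+\sqrt t)\bigr)&\le\beta_\mu(t)+4a^{-1/3},\label{sharp1}\\
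D_\mu(t+a/\gamma)&\le\beta_\mu(t)+7e^{-a/5}.\label{sharp2}
\end{align}
In particular, \eqref{intro2} holds.
\end{theorem}

\begin{proof}
Throughout, $Y$ is a chain with initial law $\mu$, independent of $\cN$.

\emph{Step} 1. Both bounds come from the following decomposition. Suppose that $\sigma$ has total mass zero and depends only on the hits in $(0,u]$. Then
\[
\mu K_{u+s}-M^*_{u+s}=\bigl[(\mu K_u-\pi-\sigma)+\sigma+(\pi-M^*_u)\bigr]K_{u,u+s}.
\]
Proposition \ref{energy} shows that, for $0<r\le s$,
\begin{equation}\label{decomp}
D_\mu(u+s)\le\E\|\mu K_u-\pi-\sigma\|+\frac{e^{-\gamma(s-r)/2}}{2\sqrt r}\Bigl(1+\sqrt{\E\,\cI(\sigma)}\Bigr).
\end{equation}

\emph{Step} 2. We prove \eqref{sharp1}. We may assume that $a\ge64$. Let $A$ be Poisson with mean $t$ and let $\xi$ be uniform on $[0,1]$, with $A,\xi,Y,\cN$ independent. Define
\begin{equation}\label{accept}
F=\{\xi\cdot\mu P_t(Y_A)\le\pi(Y_A)\},\qquad
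\rho(x)=\Pp(Y_A=x,F)=\min\{\mu P_t(x),\pi(x)\}.
\end{equation}
Then $\Pp(F^c)=1-\rho(V)=\beta_\mu(t)$. Put
\[
\ell=a^{1/3}(1+\sqrt t),\qquad u=t+\ell,\qquad J=J_u(Y),\qquad S=\max(A,J).
\]
By Proposition \ref{counter}(i), $J$ is Poisson with mean $u$ and is independent of $A$. Thus $J-A$ has mean $\ell$ and variance $2t+\ell\le\frac32a^{-1/3}\ell^2\le\ell^2$. It follows that
\begin{equation}\label{cheb}
\Pp(S\ne J)\le\tfrac32a^{-1/3},\qquad\E(S-A)\le2\ell.
\end{equation}

Let $m(x)=\Pp(Y_S=x,F\mid\cN)$ and $\sigma=m-\rho$. Given $\cN$, the variables $A$ and $S$ are stopping times for the filtration generated by $(A,\xi,Y_0,\dots,Y_j)$, $j\ge0$. Conditioning on $\cN$ does not change $\rho$. So Proposition \ref{stopping} applies conditionally and yields $\E\,\cI(\sigma)\le2\ell$.

With $m'(x)=\Pp(Y_S=x\mid\cN)$, we have
\[
\mu K_u-\pi-\sigma=(\mu K_u-m')+(m'-m)-(\pi-\rho).
\]
The first term has norm at most $\Pp(S\ne J\mid\cN)$, by \eqref{quenched}. The measures $m'-m$ and $\pi-\rho$ are nonnegative with mass $\beta_\mu(t)$, so each has norm $\beta_\mu(t)/2$. Apply \eqref{decomp} with $r=s=(a^{2/3}-1)\ell$. Then $u+s=t+a(1+\sqrt t)$. Using \eqref{cheb} and $\ell\ge4$, we obtain
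\[
D_\mu(u+s)-\beta_\mu(t)\le\tfrac32a^{-1/3}+\frac{1+\sqrt{2\ell}}{2\sqrt s}\le\tfrac32a^{-1/3}+\sqrt{\ell/s}\le4a^{-1/3}.
\]

\emph{Step} 3. For \eqref{sharp2} we cannot afford to wait until the counter exceeds $A$, so we choose $\sigma$ differently. Fix $u\ge0$ and $\delta\in(0,1)$, and let $J=J_u(Y)$. Let $j_1$ and $j_2$ be the smallest and largest nonnegative integers within distance $\sqrt{u/\delta}$ of $u$. By Chebyshev's inequality they exist, and $\Pp(j_1\le J\le j_2)\ge1-\delta$. Put $\theta=1/(1+\gamma)$ and
\[
w(x)=\frac1{\pi(x)}\sum_{j\ge j_1}\theta^{(j-j_2)^+}\mu P^j(x).
\]
Since $\gamma\le2$,
\begin{equation}\label{meanw}
\pi(w)=j_2-j_1+1+1/\gamma\le3\delta^{-1/2}(1+\gamma\sqrt u)/\gamma.
\end{equation}
The set $U=\{x:w(x)\le\pi(w)/\delta\}$ is deterministic, and $\pi(U^c)\le\delta$. Define
\[
m(x)=\one_U(x)\,\Pp(Y_J=x,\ j_1\le J\le j_2\mid\cN),\qquad\sigma=m-m(V)\pi.
\]
Then $\mu K_u-\pi-\sigma$ is the difference of the nonnegative measures $\mu K_u-m$ and $(1-m(V))\pi$, both of mass $1-m(V)$. Hence
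\begin{equation}\label{discard}
\E\|\mu K_u-\pi-\sigma\|\le1-\E m(V)\le\delta+\mu P_u(U^c)\le\beta_\mu(u)+2\delta.
\end{equation}

We next bound the energy of $\sigma$. Given $\cN$, the strong Markov property at $J$ shows that
\[
\sum_{i\ge0}\theta^i\,mP^i(x)\le\E\Bigl(\one_{\{j_1\le J\le j_2\}}\sum_{j\ge J}\theta^{j-J}\one_{\{Y_j=x\}}\Bigm|\cN\Bigr)\le\pi(x)w(x).
\]
The last inequality uses $j-J\ge(j-j_2)^+$ and the independence of $Y$ and $\cN$. By reversibility, $g=m/\pi$ therefore satisfies $(I-\theta P)^{-1}g\le w$. Every eigenvalue $\lambda\ne1$ of $P$ has $0<1-\theta\lambda=\theta(1-\lambda+\gamma)\le2(1-\lambda)$. Expanding $g$ in eigenfunctions, and recalling that $m$ is supported on $U$, we find
\begin{equation}\label{resolvent}
\cI(\sigma)\le2\langle g,(I-\theta P)^{-1}g\rangle\le2m(w)\le2\pi(w)/\delta.
\end{equation}
Insert \eqref{meanw}--\eqref{resolvent} into \eqref{decomp}, with $r=1/\gamma$. Since $\frac12\sqrt e(\sqrt2+\sqrt6)<4$, we get, for $s\ge1/\gamma$,
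\begin{equation}\label{almost}
D_\mu(u+s)\le\beta_\mu(u)+2\delta+4\delta^{-3/4}(1+\gamma\sqrt u)^{1/2}e^{-\gamma s/2}.
\end{equation}

\emph{Step} 4. It remains to remove the factor $(1+\gamma\sqrt u)^{1/2}$, which we do by taking $u$ slightly smaller than $t$. We may assume that $a\ge1$. Put $\delta=e^{-a/5}$, define $u$ by $u+\delta\sqrt u=t$, and let $s=\delta\sqrt u+a/\gamma$.

The Poisson law $p_v$ with mean $v$ satisfies $\partial_vp_v(j)=p_v(j)(j/v-1)$, so $\|\partial_vp_v\|\le1/(2\sqrt v)$. As $\mu P_v=\sum_jp_v(j)\mu P^j$, we have
\[
\beta_\mu(u)-\beta_\mu(t)\le\|p_u-p_t\|\le\sqrt t-\sqrt u\le\delta.
\]
Moreover, $(1+x)e^{-\delta x}\le1/\delta$ for $x\ge0$. Taking $x=\gamma\sqrt u$, we deduce from \eqref{almost} that
\[
D_\mu(t+a/\gamma)\le\beta_\mu(t)+3\delta+4\delta^{-5/4}e^{-a/2}\le\beta_\mu(t)+7e^{-a/5}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor}
The following hold for reversible chains.

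\textup{(i)} For $\eps,\delta\in(0,1)$,
\[
\cT(\eps+\delta)\le\cT^*(\eps+\delta)\le\cT(\eps)+\min\Bigl\{\frac{64}{\delta^3}\bigl(1+\sqrt{\cT(\eps)}\bigr),\ \frac5\gamma\log\frac7\delta\Bigr\}.
\]

\textup{(ii)} For all $t\ge0$, $\beta(t)\le W(t)\le D(t)\le15\beta(t/6)$.

\textup{(iii)} Consider a sequence of chains, indexed by $n$, and numbers $t_n\ge0$, $s_n>0$ such that
\[
\min(1+\sqrt{t_n},1/\gamma_n)=o(s_n).
\]
Let $\psi$ be a nonincreasing function on an open interval of numbers $c$ for which $t_n+cs_n$ is eventually nonnegative. Then $\beta^{(n)}(t_n+cs_n)\to\psi(c)$ at all continuity points of $\psi$ if and only if the same is true of $W^{(n)}(t_n+cs_n)$.
\end{corollary}

\begin{proof}
(i) Take $a=64\delta^{-3}$ in \eqref{sharp1} and $a=5\log(7/\delta)$ in \eqref{sharp2}.

(ii) Evaluate an eigenfunction of $-L$ with eigenvalue $\gamma$ at a point where its modulus is largest. This gives $\beta(t)\ge e^{-\gamma t}/2$. Now \eqref{sharp2} with $a=5\gamma t$ gives $D(6t)\le15\beta(t)$.

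(iii) For fixed $c'<c$, \eqref{jensen} and \eqref{intro2} imply that
\[
\beta^{(n)}(t_n+cs_n)\le W^{(n)}(t_n+cs_n)\le\beta^{(n)}(t_n+c's_n)+o(1).
\]
Both implications follow, because continuity points are dense.
\end{proof}

\begin{remark}
With $t_n=0$, part (iii) applies whenever $s_n\to\infty$. So the two processes have the same limit profile on every diverging time scale. The case $\psi=\one_{(0,1)}$ on $(0,\infty)$ says that the meteor process has cutoff at $s_n$ exactly when the walk does. If the walk has a limit profile in a window much longer than $\min(1+\sqrt{t_n},1/\gamma_n)$ around its cutoff time $t_n$, that profile is inherited as well.
\end{remark}

\section{Simultaneous convergence}\label{simult}

So far the initial masses were fixed before the meteors were drawn. For the product of random matrices $K_t$, it is natural to ask when all rows are close to each other at once. Let
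\[
\Delta_t=\max_{x,y\in V}\|K_t(x,\cdot)-K_t(y,\cdot)\|.
\]

\begin{theorem}\label{dobrushin}
There is a universal constant $C$ such that, for every reversible $P$ and all $t\ge0$,
\[
\E\Delta_t\le2^{-\lfloor t/(C(\cT+\log k))\rfloor}.
\]
On the other hand, $\E\Delta_t>1/4$ for $t<\max(\cT,\frac12\log k)$.
\end{theorem}

\begin{proof}
\emph{Step} 1. Jensen's inequality gives $\E\Delta_t\ge\beta(t)$, which exceeds $1/4$ for $t<\cT$. Also, $\Delta_t=1$ as long as two vertices have not been hit. Take two disjoint sets of $\lfloor k/2\rfloor$ vertices. For $t\le\frac12\log k$, each of them independently contains such a vertex with probability at least $1-(1-k^{-1/2})^{\lfloor k/2\rfloor}>1/2$. This proves the lower bound.

\emph{Step} 2. We recall from Section 2 of \cite{EPP} that, for $0\le\phi\le1$,
\begin{equation}\label{smooth}
\E\,\cE(K_s\phi)\le1/(4s).
\end{equation}
Here is the argument. The process $K_{-s,0}\phi$ takes values in $[0,1]^V$ and jumps from $f$ to $B_vf=f+Lf(v)\one_v$ at rate one. We have $\cE(B_vf)\le\cE(f)-\pi(v)(Lf(v))^2$ and $\cE(f)=\langle f-\frac12,-Lf\rangle\le\frac12\|Lf\|_2$. So $H(s)=\E\,\cE(K_s\phi)$ satisfies $H'\le-4H^2$, which gives \eqref{smooth}.

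\emph{Step} 3. Let $b$ be a large constant. Put $T=b(\cT+\log k)$, $t_1=4T$, $t_2=t_1+bT$ and $t_3=t_2+T$. Define random functions with values in $[0,1]$ by
\[
\phi(z)=\|K_{t_2,t_3}(z,\cdot)-\pi K_{t_2,t_3}\|,\qquad f=K_{t_1,t_2}\phi.
\]
By convexity, $\Delta_{t_3}\le2\max_xK_{t_1}f(x)$. Since $\phi$ is independent of $K_{t_1,t_2}$, \eqref{main2} and \eqref{smooth} give
\begin{equation}\label{fsmall}
\E\pi(f)=\E\pi(\phi)\le2^{-\lfloor b/800\rfloor},\qquad\E\,\cE(f)\le1/(4bT).
\end{equation}

Fix $x$, and construct $Y,A,F,\rho$ as in \eqref{accept}, with $\mu=\delta_x$ and $t=T$. Let
\[
J=J_{t_1}(Y),\qquad S=\max\{A,\min(J,\lfloor8T\rfloor)\},\qquad q_x=\Pp(S\ne J\mid\cN).
\]
The variables $A$ and $J$ are independent and Poisson, with means $T$ and $4T$. Hence
\[
\E q_x\le\Pp(J<A)+\Pp(J>8T)\le\E2^{A-J}+\E2^{J-8T}\le2e^{-T}.
\]
By Proposition \ref{stopping}, the measure $m=\Pp(Y_S\in\cdot\,,F\mid\cN)$ satisfies $\cI(m-\rho)\le8T$ for every realization of the meteors. By \eqref{quenched}, \eqref{norms} and $\rho\le\pi$,
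\[
K_{t_1}f(x)\le q_x+\beta(T)+m(f)\le q_x+\beta(T)+\pi(f)+\sqrt{8T\cE(f)}.
\]
Only the first term on the right depends on $x$. Using \eqref{standard} and \eqref{fsmall}, we obtain
\[
\E\Delta_{t_3}\le2\bigl(2k^{1-b}+2^{-\lfloor b\rfloor}+2^{-\lfloor b/800\rfloor}+\sqrt{2/b}\bigr).
\]
This is at most $1/2$ for a universal choice of $b$. The maximal distance between rows is submultiplicative on stochastic matrices, so independence over disjoint intervals gives the upper bound.
\end{proof}

\begin{remark}
The asynchronous DeGroot dynamics with initial opinions $f\in[0,1]^V$ is the process $K_{-t,0}f$. Let $\tau_\eps$ be the first time at which its oscillation is at most $\eps$. Then $\Pp(\tau_\eps>t)\le\E\Delta_t/\eps$, so
\[
\E\tau_\eps\le C'(\cT+\log k)\log(2/\eps),\qquad 0<\eps<1,
\]
with $C'$ universal. Conversely, for $t<\max(\cT,\frac12\log k)$, the two arguments in Step 1 provide an indicator function $f$ for which the expected oscillation at time $t$ exceeds $1/4$. For this $f$, $\Pp(\tau_{1/8}>t)\ge1/8$. So for fixed $\eps\le1/8$, the worst-case expected consensus time has order exactly $\cT+\log k$. We do not know whether Theorem \ref{dobrushin} holds without reversibility.
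\end{remark}

\section{Tori and other examples}\label{examples}

In this section $\pii$ denotes the number $3.14\ldots$. We start with the product $C_n^d$ of $d$ cycles of length $n\ge3$. Put $\lambda_n=1-\cos(2\pii/n)$.

\begin{theorem}\label{torus}
Consider the meteor process on $C_n^d$.

\textup{(i)} Let $h_c$ be the density at time $c>0$ of standard Brownian motion on $\mathbb R^d/\mathbb Z^d$ started from $0$. For fixed $d$,
\[
\lim_{n\to\infty}W(cdn^2)=\frac12\int_{[0,1]^d}|h_c(x)-1|\,dx.
\]

\textup{(ii)} For every $\eps\in(0,1)$ there is $C_\eps$ such that, for all $n\ge3$ and $d\ge1$,
\[
\Bigl|\cT^*(\eps)-\frac{d\log d}{2\lambda_n}\Bigr|\le C_\eps\frac d{\lambda_n}.
\]
\end{theorem}

\begin{proof}
The coordinates of the continuous time walk are independent and jump at rate $1/d$. The local central limit theorem gives (i) with $\beta$ in place of $W$, and Corollary \ref{cor}(iii) transfers it to $W$.

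Since $\gamma=\lambda_n/d$, Corollary \ref{cor}(i) reduces (ii) to the same statement for $\cT(\eps)$. This is a standard computation. Let $t=d(\log d+c)/(2\lambda_n)\ge0$. For $1\le j\le n/2$, we have $1-\cos(2\pii j/n)\ge\lambda_n\max(1,4j^2/\pii^2)$. So for $c\ge1$, the $L^2$ bound gives
\[
4\beta(t)^2\le\Bigl(1+2\sum_{j\ge1}e^{-(\log d+c)\max(1,4j^2/\pii^2)}\Bigr)^d-1\le\exp(C_0e^{-c})-1,
\]
with $C_0$ universal. In the other direction, the function $\sum_i\cos(2\pii x_i/n)$ has mean $\sqrt d\,e^{-c/2}$ under $P_t(0,\cdot)$ and mean zero under $\pi$. Its variance is at most $d$ under both. Chebyshev's inequality gives $\beta(t)\ge1-8e^c$.
\end{proof}

\begin{remark}
Theorem 3.6 of \cite{BBPS} is stated for $t\ge c_2dn^2$, with constants independent of $d$. The last estimate shows that $\beta(c_2dn^2)\to1$ as $d\to\infty$, uniformly in $n$. So that statement should be read with $d$ fixed. When $d$ grows, the factor $\log d$ in Theorem \ref{torus}(ii) is necessary.
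\end{remark}

The next example shows that neither $1+\sqrt t$ nor $1/\gamma$ in Theorem \ref{sharp} can be replaced by a quantity of smaller order, even at the price of another error term which vanishes as $a\to\infty$.

\begin{proposition}
There are reversible chains, indexed by $n$, and initial laws $\mu$, such that $\gamma\sqrt n\to2$ and, for large $n$,
\[
W_\mu(n)\ge\beta_\mu(n-\sqrt n/10)+1/25.
\]
\end{proposition}

\begin{proof}
Let $V=\{0,\dots,n+1\}$, $n\ge4$, $\mu=\delta_0$ and $p=n^{-1/2}$. First consider the chain which moves from $i$ to $i+1$ for $i<n$, and which on $\{n,n+1\}$ changes state with probability $p$ and otherwise stays put. Its only stationary law $\pi$ is uniform on $\{n,n+1\}$. Its eigenvalues are $1$, $1-2p$ and $0$.

Under any stationary law of its meteor process, the mass $M$ lies on $\{n,n+1\}$. The variable $x=M(n)-1/2$ jumps to each of $(1-p)x\pm p/2$ at rate one. Hence $\E x^2=(1-p)^2\E x^2+p^2/4$, and $\E\|M-\pi\|=\E|x|\le\sqrt p/2$.

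Started from $\mu$, the mass travels as one lump. It reaches the vertex $n$ at a time $\tau$ for which $(n-\tau)/\sqrt n$ converges in law to a standard normal variable $\xi$. Jensen's inequality, applied conditionally on $\tau$, gives
\[
\E\|\mu K_n-\pi\|\ge\Pp(\tau>n)+\tfrac12\E\bigl(e^{-2p(n-\tau)};\tau\le n\bigr)
\longrightarrow\tfrac12+\tfrac12e^2\,\Pp(\xi>2)>0.584.
\]
At $t=n-\sqrt n/10$ we have $\Pp(\tau\le t)<1/2$ for large $n$, so $\mu P_t\le\pi$ on $\{n,n+1\}$. Thus
\[
\beta_\mu(t)=\Pp(\tau>t)\longrightarrow\Pp(\xi<1/10)<0.540.
\]

Now mix the transition matrix with that of simple random walk on the path $V$, giving the latter weight $\eta>0$. The result is an irreducible birth and death chain, so it is reversible. As $\eta\to0$ with $n$ fixed, $\pi$, $P_t$, $K_t$ and the eigenvalues converge to those above. Every limit point of $Q$ is stationary for the meteor process above. Since
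\[
W_\mu(n)\ge\E\|\mu K_n-\pi\|-\E\|M^*_0-\pi\|,
\]
it suffices to take $\eta=\eta(n)$ small enough.
\end{proof}

Finally, we show that \eqref{sharp1} and Corollary \ref{cor}(ii) fail without reversibility, whatever their constants.

\begin{proposition}
\textup{(i)} For the directed cycle of even length $n$, and any sufficiently large constant $c$,
\[
\liminf_{n\to\infty}W(cn^2)>\limsup_{n\to\infty}\beta(3cn^2/4).
\]

\textup{(ii)} For every $n\ge2$ there is an irreducible chain with $n+1$ states such that, for all $t\ge0$,
\[
\beta(t)\le2^ne^{-t/2},\qquad W(t)\ge2^{-10}(256n)^{-4t/n}.
\]
Hence there are no constants $c,C>0$ such that $W(t)\le C\beta(ct)$ for all chains and all $t$.
\end{proposition}

\begin{proof}
(i) Under $Q$ the whole mass is at one vertex. Start with two masses $1/2$ at opposite vertices. The length $X_t$ of the arc from the first to the second is a simple random walk of rate two, absorbed at $0$ and $n$. The probability that the masses have not merged is at least
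\[
\E\sin(\pii X_t/n)=e^{-2t(1-\cos(\pii/n))}\ge e^{-\pii^2t/n^2}.
\]
So $W(cn^2)\ge\frac12e^{-\pii^2c}$. On the other hand, the Fourier bound gives
\[
\limsup_{n\to\infty}4\beta(3cn^2/4)^2\le2\sum_{j\ge1}e^{-3\pii^2j^2c},
\]
which is less than $e^{-2\pii^2c}$ for large $c$.

(ii) Let $V=\{0,\dots,n\}$ and $q=1/n$. From $i$, the chain moves to $0$ with probability $q$, and otherwise to $\min(i+1,n)$. Two copies which use the same coins agree after $n$ steps. So if $R_t$ is Poisson with mean $t$, then $\beta(t)\le\Pp(R_t<n)\le2^ne^{-t/2}$.

Let $\sigma=\delta_n-\delta_0$ and $\phi(t)=\E((1-q)^{R_t};R_t<n)$. We have $P^j(n,n)=(1-q)^{\min(j,n)}$ and $P^j(0,n)=(1-q)^n\one_{\{j\ge n\}}$. It follows that
\[
\sigma P_t(n)=\phi(t),\qquad(LP_t)(n,n)=-q\phi(t).
\]
For $t\le n/2$, Markov's inequality and $(1-q)^n\ge1/4$ give $\phi(t)\ge1/8$.

The process $u\mapsto\sigma K_uP_{t-u}(n)$ is a martingale on $[0,t]$. A hit at the vertex $n$ at time $u$ changes it by $-q\phi(t-u)\,\sigma K_{u-}(n)$. Keeping only these jumps in the quadratic variation, we see that $H(t)=\E(\sigma K_t(n))^2$ satisfies
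\[
H(t)\ge\phi(t)^2+q^2\int_0^t\phi(t-u)^2H(u)\,du.
\]
Thus $H(t)\ge1/64$ for $t\le n/2$. For $t>n/2$, restricting the integral to $[t-n/2,t-n/4]$ gives $H(t)\ge(256n)^{-1}\inf_{u\le t-n/4}H(u)$. By induction, $H(t)\ge\frac1{64}(256n)^{-4t/n}$.

To pass to $W$, let $\Phi(\mu)=\E(\mu K_t(n))^2-\E(M^*_0(n))^2$. The function $m\mapsto m(n)^2$ is $2$-Lipschitz on probability vectors, so $|\Phi(\mu)|\le2W(t)$. The parallelogram identity now yields
\[
H(t)=2\Phi(\delta_n)+2\Phi(\delta_0)-4\Phi\bigl(\tfrac12(\delta_0+\delta_n)\bigr)\le16W(t).
\]
This is the stated lower bound. For the last assertion, choose $n$ with $4n^{-1}\log(256n)<c/2$ and let $t\to\infty$.
\end{proof}

\end{document}
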